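\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\depth}{depth}
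\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Strong $F$-regularity of determinantal blowup algebras]{Strong $F$-regularity of blowup algebras of determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Rees algebra of an ideal of minors of a generic, symmetric, or Hankel matrix, or of an ideal of Pfaffians, is strongly $F$-regular. The answer is an explicit condition on the characteristic. When it fails, the Rees algebra is not $F$-split, normal, or Cohen--Macaulay. For symmetric and skew-symmetric matrices the condition is weaker than the classical one. In every characteristic, the normalized Rees algebra and the symbolic Rees algebra are strongly $F$-regular, and large powers are integrally closed. We also decide which symbolic associated graded algebras are strongly $F$-regular. These results give the optimal form of a theorem of De Stefani, Monta\~no, and N\'u\~nez-Betancourt.
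\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I$ be a prime ideal of a polynomial ring $R$. Its ordinary and symbolic powers are recorded by the blowup algebras
\[
\R(I)=\bigoplus_{n\geq0}I^nT^n,\qquad \R^s(I)=\bigoplus_{n\geq0}I^{(n)}T^n,\qquad \gr^s(I)=\bigoplus_{n\geq0}I^{(n)}/I^{(n+1)}.
\]
We study their singularities in characteristic $p>0$ when $I$ is the ideal $I_t(-)$ of $t$-minors of a generic, symmetric, or Hankel matrix, or the ideal $P_{2t}(-)$ of $2t$-Pfaffians of a skew-symmetric matrix.

Except for Hankel matrices \cite{Co}, the ordinary powers of these ideals are usually studied in \emph{non-exceptional} characteristic. For a matrix with $r$ rows and at least $r$ columns, this means $p>\min\{t,r-t\}$ for minors and $p>\min\{2t,r-2t\}$ for Pfaffians. Under this hypothesis $\R(I)$ is normal and Cohen--Macaulay \cite{BC1,Ba,BRW}, and for generic matrices it is $F$-rational \cite{BC2}. The main theorem of De Stefani, Monta\~no, and N\'u\~nez-Betancourt \cite[Theorem A]{DMN} shows that $\R(I)$ is $F$-split in non-exceptional characteristic, and in every characteristic for Hankel matrices. Our first result replaces $F$-splitting by strong $F$-regularity, and replaces the hypothesis on $p$ by a necessary and sufficient one.

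\begin{theoremx}\label{A}
Let $K$ be an $F$-finite field of characteristic $p>0$. Let $X$ be a generic $r\times s$ matrix with $r\leq s$, let $Y$ and $Z$ be generic symmetric and skew-symmetric $r\times r$ matrices, and let $W$ be a generic Hankel matrix in $c$ variables. Let $t>0$ be such that the ideal considered is nonzero.
\begin{enumerate}
\item $\R(I_t(X))$ is strongly $F$-regular if and only if $\min\{t,r-t\}\leq p-1$ (Theorem \ref{ThmGen}).
\item For $p$ odd, $\R(I_t(Y))$ is strongly $F$-regular if and only if $\min\{t,r-t\}\leq 2p-2$. For $p=2$, it is so if and only if either $\min\{t,r-t\}\leq1$, or $\min\{t,r-t\}=2$ and $r\leq7$ (Theorem \ref{ThmSym}).
\item $\R(P_{2t}(Z))$ is strongly $F$-regular if and only if $\min\{2t,r-2t\}\leq p$ (Theorem \ref{ThmPf}).
\item $\R(I_t(W))$ is strongly $F$-regular for every $p$ (Theorem \ref{ThmHank}).
\end{enumerate}
In all remaining cases the Rees algebra is not $F$-split, not normal, and not Cohen--Macaulay. The same classification holds for the $K$-algebra generated by the $t$-minors or $2t$-Pfaffians, and this algebra has depth one whenever it is not strongly $F$-regular (Theorem \ref{ThmEquiv}).
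\end{theoremx}

Thus the classical bound on $p$ is sharp for generic matrices. It can be roughly halved for symmetric matrices, and lowered by one for Pfaffians. To our knowledge, even normality is new in the additional characteristics. In the other direction, Bruns found that Cohen--Macaulayness can fail in exceptional characteristic \cite{Br}, and Bruns and Conca suggested that for generic matrices it might always fail there \cite[Introduction]{BC3}. Theorem \ref{A} confirms this.

The failure in small characteristic is confined to finitely many powers.

\begin{theoremx}[Theorem \ref{ThmClosure}]\label{B}
Let $I$ be any of the ideals in Theorem \ref{A}. For every $p$, the normalization of $\R(I)$ is strongly $F$-regular, and $I^n$ is integrally closed for $n\gg0$.
\end{theoremx}

We turn to symbolic powers. By \cite[Theorem A and Section 6]{DMN}, the algebra $\R^s(I)$ is strongly $F$-regular for $X$, $Y$, and $Z$, and $\gr^s(I)$ is strongly $F$-regular for $X$ and $Z$. The three remaining algebras are shown there to be $F$-split. We settle all three.

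\begin{theoremx}\label{C}
With the notation of Theorem \ref{A}, the following hold for every $p$.
\begin{enumerate}
\item $\R^s(I_t(W))$ is strongly $F$-regular (Theorem \ref{ThmMulti}).
\item $\gr^s(I_t(Y))$ is strongly $F$-regular (Theorem \ref{ThmGrSym}).
\item $\gr^s(I_t(W))$ is strongly $F$-regular if and only if $t=1$ or $c=2t-1$ (Theorem \ref{ThmGrHank}).
\end{enumerate}
\end{theoremx}

Part (3) contrasts with the behavior of the degree zero part $K[W]/I_t(W)$. Its $F$-regularity was asked about in \cite{CMSV} and is the subject of a recent preprint of Singh and Zade \cite{SZ}, which we do not use.

Our starting point is the notion of $F$-split filtration, together with the explicit splittings, from \cite{DMN}; see \cite{LT} for a related notion. We show that over a strongly $F$-regular domain, every Noetherian Rees algebra of an $F$-split filtration is strongly $F$-regular (Corollary \ref{CorRees}). This strengthens the assertion on Rees algebras in \cite[Theorem 4.7]{DMN}. Previously it had been established for particular families, such as symbolic powers of ladder determinantal ideals \cite{DMNSV}. The proof passes through a multigraded extended Rees algebra; compare \cite{HWY,Ha} for earlier work on the $F$-regularity of extended Rees algebras and multigraded rings.

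This reduces Theorem \ref{A} to deciding when the powers of $I$ are integrally closed. As in \cite[Section 10]{BV}, one has to rewrite a product of two minors in terms of minors of closer sizes. We do so by means of a vanishing statement for multilinear forms (Lemma \ref{LemThree}). We prove that the resulting bounds are sharp by constructing linear functionals that obstruct such a rewriting.

\section{Notation and preliminaries}

All rings are commutative, $p$ is a prime, and $q=p^e$ with $e\geq1$.

\subsection{Methods in prime characteristic}
An additive map $\phi\colon A\to A$ on a ring of characteristic $p$ is \emph{$q^{-1}$-linear} if $\phi(a^qb)=a\phi(b)$ for all $a,b$. It is a \emph{splitting} if moreover $\phi(1)=1$, and $A$ is \emph{$F$-split} if a splitting exists. An $F$-finite Noetherian domain is \emph{strongly $F$-regular} if each nonzero element is sent to $1$ by a $q^{-1}$-linear map, for some $q$. Such a ring is $F$-split, normal, and Cohen--Macaulay. The property is local, holds for regular rings, and passes to localizations, polynomial extensions, and $F$-finite direct summands. We use the following criterion of Hochster and Huneke.

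\begin{theorem}[{\cite[Theorem 3.3]{HH}}]\label{HH}
Let $A$ be an $F$-finite Noetherian domain and $0\neq u\in A$. If $A_u$ is strongly $F$-regular and some $p^{-1}$-linear map sends $u^{p-1}$ to $1$, then $A$ is strongly $F$-regular.
\end{theorem}

\begin{remark}\label{Trace}
Let $R=K[x_1,\dots,x_d]$ with $K$ an $F$-finite field, and let $\Phi_e$ be its trace map \cite[Section 2]{DMN}. We write $\Phi=\Phi_1$. Every $q^{-1}$-linear map on $R$ has the form $\Phi_e(g\,\cdot)$ with $g\in R$. For ideals $I$ and $J$, one has $\Phi_e(gJ)\subseteq I$ if and only if $gJ\subseteq I^{[q]}$ \cite[Lemma 1.6]{Fe}. If $f$ is homogeneous with initial term $\pm x_1\cdots x_d$ for some monomial order, then $\Phi(f^{p-1})=1$.
\end{remark}

\subsection{Filtrations}
A \emph{filtration} of a ring $R$ is a descending sequence of ideals $\II=\{I_n\}$ with $I_nI_{n'}\subseteq I_{n+n'}$ and $I_n=R$ for $n\leq0$. Set $\R(\II)=\bigoplus_{n\geq0}I_nT^n$ and $\gr(\II)=\bigoplus_{n\geq0}I_n/I_{n+1}$. Following \cite[Definition 4.2]{DMN}, $\II$ is \emph{$F$-split} with respect to a $p^{-1}$-linear splitting $\phi$ if
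\begin{equation}\label{Fsplit}
\phi(I_{np+1})\subseteq I_{n+1}\qquad\text{for all }n.
\end{equation}
Any $p^{-1}$-linear map satisfying \eqref{Fsplit} sends $I_{np}$ into $I_n$. It therefore induces a $p^{-1}$-linear map on $\gr(\II)$, which takes degree $np$ to degree $n$ and is zero in degrees not divisible by $p$.

\subsection{Determinantal ideals}
We treat the four kinds of matrices together.

\begin{setup}\label{setup}
Let $K$ be an $F$-finite field of characteristic $p$. Let $M$ and $m$ be one of the following.
\begin{itemize}
\item[(G)] $M=X$ is a generic $r\times s$ matrix with $r\leq s$, and $m=r$.
\item[(S)] $M=Y$ is a generic symmetric $r\times r$ matrix, and $m=r$.
\item[(P)] $M=Z$ is a generic skew-symmetric $r\times r$ matrix with zero diagonal, and $m=\lfloor r/2\rfloor$.
\item[(H)] $M=W=(w_{i+j-1})$ is the $m\times(c+1-m)$ Hankel matrix in $w_1,\dots,w_c$, where $m=\lfloor (c+1)/2\rfloor$.
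\end{itemize}
Let $R=K[M]$, with homogeneous maximal ideal $\m$. In case (P), \emph{$j$-minor} means $2j$-Pfaffian, so that a $j$-minor always has degree $j$. Let $I_j$ be the ideal generated by the $j$-minors, with $I_0=R$. For $1\leq j\leq m$ it is prime, and $h_j$ denotes its height. We fix $1\leq t\leq m$ and set $I=I_t$.
\end{setup}

The choice of shape in (H) is harmless, since the ideal of $t$-minors of a Hankel matrix depends only on $t$ and $c$ \cite[Corollary 2.2]{Co}. For a product $\Delta$ of minors of sizes $a_1,\dots,a_k$, put
\[
\gamma_j(\Delta)=\sum_{i=1}^k\max\{a_i-j+1,0\}.
\]

\begin{theorem}[{\cite[Section 10]{BV}, \cite{DP}, \cite[Section 4]{JMV}, \cite[Section 3]{Co}}]\label{SMT}
There is a set of products of minors, the \emph{standard monomials}, with the following properties over every field. They form a basis of the polynomial ring, and those with $\gamma_j\geq n$ form a basis of $I_j^{(n)}$. Moreover, every product of minors $\Delta$ lies in $I_j^{(\gamma_j(\Delta))}$.
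\end{theorem}

\begin{remark}\label{Common}
For $g\in I_j^{(h_j)}$ one has $g^{p-1}I_j^{(np+1)}\subseteq(I_j^{(n+1)})^{[p]}$ \cite[Lemma 2.6]{GH}. Hence $\Phi(g^{p-1}\,\cdot)$ satisfies \eqref{Fsplit} for the symbolic powers of $I_j$. In each of the four cases, \cite[Section 6]{DMN} gives a product of minors $f$ that lies in $I_j^{(h_j)}$ for all $1\leq j\leq m$, and whose initial term is, up to sign, the product of all the variables. It is denoted there by $f_1(X)$, $f_1(Y)$, $f_2(Z)$, and $f_{\rm odd}$ or $f_{\rm even}$. Consequently the $m$ filtrations $\{I_j^{(n)}\}_n$ are $F$-split with respect to the single splitting $\Phi(f^{p-1}\,\cdot)$.
\end{remark}

\section{Rees algebras of $F$-split filtrations}

In this section we show that the shift by one in \eqref{Fsplit} provides the map required by Theorem \ref{HH}.

\begin{setup}\label{setupFilt}
Let $R$ be an $F$-finite strongly $F$-regular domain. Let $\{I_{1,n}\}_n,\dots,\{I_{m,n}\}_n$ be filtrations that are $F$-split with respect to the same splitting $\phi$. For $\mathbf n\in\ZZ^m$ set $I_{\mathbf n}=\bigcap_j I_{j,n_j}$. We assume that
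\[
B=\bigoplus_{\mathbf n\in\ZZ^m}I_{\mathbf n}T^{\mathbf n}\subseteq R[T_1^{\pm1},\dots,T_m^{\pm1}]
\]
is a finitely generated $R$-algebra.
\end{setup}

\begin{theorem}\label{ThmExt}
Assuming Setup \ref{setupFilt}, the ring $B$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
Let $\one=(1,\dots,1)$. Define a $p^{-1}$-linear map $\psi$ on the Laurent polynomial ring by
\[
\psi(gT^{\mathbf n})=\begin{cases}\phi(g)\,T^{\mathbf k+\one}&\text{if }\mathbf n=p\mathbf k+\one\text{ with }\mathbf k\in\ZZ^m,\\ 0&\text{otherwise.}\end{cases}
\]
Condition \eqref{Fsplit}, which is trivial for negative $n$, gives $\phi(I_{p\mathbf k+\one})\subseteq I_{\mathbf k+\one}$. Hence $\psi(B)\subseteq B$. Let $u=T^{-\one}\in B$. Taking $\mathbf k=-\one$ gives $\psi(u^{p-1})=1$. Since $B_u=R[T_1^{\pm1},\dots,T_m^{\pm1}]$ is strongly $F$-regular, Theorem \ref{HH} applies.
\end{proof}

\begin{corollary}\label{CorRees}
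Assume Setup \ref{setupFilt}, and let $\mathbf a_1,\dots,\mathbf a_k\in\ZZ^m$. Then
\[
\bigoplus_{n_1,\dots,n_k\geq0}I_{n_1\mathbf a_1+\dots+n_k\mathbf a_k}\,U_1^{n_1}\cdots U_k^{n_k}
\]
is a finitely generated, strongly $F$-regular $R$-algebra. In particular, if $\II$ is an $F$-split filtration of $R$ and $\R(\II)$ is Noetherian, then $\R(\II)$ is strongly $F$-regular.
\end{corollary}

\begin{proof}
Give the variable $U_i$ degree $-\mathbf a_i$. The displayed algebra is isomorphic to the degree zero part of the $\ZZ^m$-graded ring $B[U_1,\dots,U_k]$, which is a direct summand. It is therefore Noetherian. Being nonnegatively graded with $R$ in degree zero, it is finitely generated over $R$, hence $F$-finite. It is strongly $F$-regular by Theorem \ref{ThmExt}. For the last claim take $m=k=1$ and $B=\R(\II)[T^{-1}]$.
\end{proof}

\section{Symbolic powers of determinantal ideals}

In this section we prove Theorem \ref{C}. We begin with a statement that covers all four cases.

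\begin{theorem}\label{ThmMulti}
Assume Setup \ref{setup}. For all integers $a_1,\dots,a_m\geq0$, the algebra
\[
\bigoplus_{n\geq0}\big(I_1^{(na_1)}\cap\dots\cap I_m^{(na_m)}\big)T^n
\]
is finitely generated and strongly $F$-regular. In particular, $\R^s(I)$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
Consider the filtrations $\{I_j^{(n)}\}_n$. By Theorem \ref{SMT}, the ideal $\bigcap_jI_j^{(n_j)}$ is spanned by the standard monomials with $\gamma_j\geq n_j$ for all $j$. Thus $B$ is generated over $R$ by the $T_j^{-1}$ and by the elements $\delta\,T_1^{\gamma_1(\delta)}\cdots T_m^{\gamma_m(\delta)}$, where $\delta$ is a minor. By Remark \ref{Common} we are in Setup \ref{setupFilt}, and Corollary \ref{CorRees} applies.
\end{proof}

The ring $\gr^s(I)$ is a quotient of $\R^s(I)$, so it is finitely generated. It is a domain because it embeds in the associated graded ring of the regular local ring $R_I$.

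\subsection{Ideals of minors of a symmetric matrix}
We follow the induction used for generic matrices in \cite{DMN}. Here the available variable is off the diagonal, so two charts are needed.

\begin{theorem}\label{ThmGrSym}
In case {\rm(S)} of Setup \ref{setup}, the ring $G=\gr^s(I)$ is strongly $F$-regular.
\end{theorem}

\begin{proof}
We use induction on $t$. For $t=1$, $G$ is a polynomial ring. Let $t\geq2$. The polynomial $f$ of Remark \ref{Common} is $\delta_1\cdots\delta_r$, where $\delta_\ell$ is the minor on the first $\ell$ rows and the last $\ell$ columns. Put $g=\delta_2\cdots\delta_r=f/y_{1r}$. Since $y_{1r}\notin I$ and $I^{(h_t)}$ is $I$-primary, we have $g\in I^{(h_t)}$. So $\Phi(g^{p-1}\,\cdot)$ induces a $p^{-1}$-linear map on $G$, and this map sends $y_{1r}^{p-1}$ to $1$. By Theorem \ref{HH}, it suffices to show that $G_{y_{1r}}$ is strongly $F$-regular.

A prime that avoids $y_{1r}$ avoids $y_{11}$ or $y_{11}y_{rr}-y_{1r}^2$. Hence it suffices to treat $G_{\det A}$, where $A$ is a principal $k\times k$ submatrix and $k\in\{1,2\}$. Let $Y'$ be the Schur complement of $A$. It is a generic symmetric matrix of size $r-k$, and $R_{\det A}$ is a localization of a polynomial ring over $K[Y']$. If $t\leq k$, then $G_{\det A}=0$. Otherwise $IR_{\det A}=I_{t-k}(Y')R_{\det A}$, so $G_{\det A}$ is a localization of a polynomial ring over $\gr^s(I_{t-k}(Y'))$. The induction hypothesis finishes the proof.
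\end{proof}

\subsection{Ideals of minors of a Hankel matrix}
We first give a necessary condition for strong $F$-regularity.

\begin{lemma}\label{LemNec}
Assume Setup \ref{setup}, and let $w\in R\smallsetminus I$. If $G=\gr^s(I)$ is strongly $F$-regular, then $wI^{(h_t(q-1))}\not\subseteq\m^{[q]}$ for some $q$.
\end{lemma}

\begin{proof}
Let $B=\bigoplus_{n\in\ZZ}I^{(n)}T^n$ and $u=T^{-1}$, so that $G=B/uB$. By Theorem \ref{ThmExt}, $B$ is Cohen--Macaulay. Since $u$ is a prime element and $B_u=R[T^{\pm1}]$ is factorial, $B$ is factorial by Nagata's criterion. Hence $B$ is Gorenstein \cite[Corollary 3.3.19]{BH}. As $F^e_*B$ is a maximal Cohen--Macaulay module, $\Ext^1_B(F^e_*B,B)=0$.

Choose a $q^{-1}$-linear map on $G$ that sends $w$ to $1$. By this vanishing, the composite $F^e_*B\to F^e_*G\to G$ lifts to $B$. We obtain a $q^{-1}$-linear map $\psi$ on $B$ with $\psi(uB)\subseteq uB$ and $\psi(w)\in1+uB$. Extend $\psi$ to $B_u$. For $a\in R$, let $\phi(a)$ be the coefficient of $T^0$ in $\psi(a)$. Then $\phi$ is $q^{-1}$-linear and $\phi(w)\in1+I$. If $a\in I^{(nq+1)}$, then $aT^{nq}\in uB$. So $T^n\psi(a)\in uB$, and therefore $\phi(a)\in I^{(n+1)}$. Writing $\phi=\Phi_e(g\,\cdot)$, we get
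\[
gw\notin\m^{[q]},\qquad gI^{(nq+1)}\subseteq(I^{(n+1)})^{[q]}\quad\text{for all }n\geq0.
\]

It remains to show that $g\in I^{(h(q-1))}$, where $h=h_t$. Write the completion of $R_I$ as $\kappa[[x_1,\dots,x_h]]$, with maximal ideal $\mathfrak n$. Suppose that a monomial $x^\alpha$ with $|\alpha|<h(q-1)$ occurs in $g$. Write $\alpha=q\beta+\rho$ with $0\leq\rho_i<q$, and put $n=|\beta|$. The monomial $\mu=x^{(q-1)\one-\rho}$ has degree at least $nq+1$. Hence $g\mu$ lies in the monomial ideal $(\mathfrak n^{n+1})^{[q]}$. But $x^{q\beta+(q-1)\one}$ occurs in $g\mu$ and is not in this ideal, a contradiction.
\end{proof}

\begin{theorem}\label{ThmGrHank}
In case {\rm(H)} of Setup \ref{setup}, the ring $G=\gr^s(I)$ is strongly $F$-regular if and only if $t=1$ or $c=2t-1$.
\end{theorem}

\begin{proof}
For $t=1$, $G$ is a polynomial ring, so assume $t\geq2$.

Suppose $c=2t-1$. Then $I=(\delta)$ with $\delta=\det W$, and $G$ is a polynomial ring over $R/(\delta)$. Here $f=\delta\delta'$ for a $(t-1)$-minor $\delta'$. The map $\Phi(\delta^{p-1}\,\cdot)$ descends to $R/(\delta)$ and sends $(\delta')^{p-1}$ to $1$. Consider a geometric point with $\delta=0$ and $\delta'\neq0$. There the adjugate of $W$ is symmetric of rank one, say $(\lambda v_iv_j)_{i,j}$ with $\lambda\neq0$ and $v\neq0$. For a variable $x$ we get
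\[
\sum_k\frac{\partial\delta}{\partial w_k}\,x^{k+1}=\lambda\Big(\sum_iv_ix^i\Big)^2\neq0 .
\]
Thus $(R/(\delta))_{\delta'}$ is smooth, and Theorem \ref{HH} applies.

Now suppose $c\geq2t$, and recall that $h_t=c-2t+2$. Let $\Delta\notin\m^{[q]}$ be a product of minors with $\gamma_t(\Delta)\geq h_t(q-1)$. We claim that $\deg\Delta\geq c(q-1)$. Note that for $k\geq t$, every product $\Delta'$ of minors of size at most $k$ satisfies
\[
\deg\Delta'\geq\frac{k}{k-t+1}\,\gamma_t(\Delta').
\]
If $c=2m$, then $h_t=2(m-t+1)$, and the claim follows with $k=m$. If $c=2m-1$, then $m>t$ and $\det W$ is the only $m$-minor. Write $\Delta=(\det W)^j\Delta'$, where the factors of $\Delta'$ have size at most $m-1$. Then $j\leq q-1$ and
\[
\gamma_t(\Delta')\geq(q-1)(m-t)+(q-1-j)(m-t+1).
\]
Since $(m-1)(m-t+1)\geq m(m-t)$, taking $k=m-1$ gives $\deg\Delta'\geq(q-1)(m-1)+(q-1-j)m$. This proves the claim.

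Since $\m^{c(q-1)+1}\subseteq\m^{[q]}$, the claim and Theorem \ref{SMT} give $w_1I^{(h_t(q-1))}\subseteq\m^{[q]}$ for all $q$. As $w_1\notin I$, Lemma \ref{LemNec} shows that $G$ is not strongly $F$-regular.
\end{proof}

\section{Integral closures of powers of determinantal ideals}

In this section we prove Theorem \ref{B}, and we reduce Theorem \ref{A} to a question about integral closures. Assuming Setup \ref{setup}, put
\[
J_n=\bigcap_{j=1}^tI_j^{(n(t-j+1))},\qquad \overline\R=\bigoplus_{n\geq0}J_nT^n .
\]
It is known that $J_n$ is the integral closure of $I^n$ \cite{Br,JMV,Co}; this also follows from the arguments below. We first record a standard description of $J_n$.

\begin{lemma}\label{LemSum}
For $n\geq1$ we have $J_n=\sum I_{a_1}\cdots I_{a_n}$, where the sum is over $a_i\geq0$ with $a_1+\dots+a_n=nt$.
\end{lemma}

\begin{proof}
The generators of the right side satisfy $\gamma_j\geq\sum_i(a_i-j+1)=n(t-j+1)$, so they lie in $J_n$. Conversely, $J_n$ is spanned by the standard monomials $\Delta$ that satisfy these inequalities for $j\leq t$. Let $a_1\geq a_2\geq\cdots$ be the sizes of the factors of such a $\Delta$, padded with zeros. As the ideals $I_a$ decrease, it suffices to show that $a_1+\dots+a_n\geq nt$. This is clear if $a_n\geq t$. Otherwise take $j=a_n+1$, which gives $\sum_{i\leq n}(a_i-a_n)=\gamma_j(\Delta)\geq n(t-a_n)$.
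\end{proof}

\begin{lemma}\label{LemChart}
Let $\delta$ be a nonzero $t$-minor and $S=R[I/\delta]$. Then $J_n\subseteq\delta^nS$ for all $n$.
\end{lemma}

\begin{proof}
In case (P), determinants and minors are to be read as Pfaffians, and each row operation is accompanied by the same column operation. The formulas of Cramer and Jacobi used below hold in that form as well.

After permuting rows and columns, write $M=\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ with $\det A=\pm\delta$. By Cramer's rule, the entries of $A^{-1}B$ and $CA^{-1}$ lie in $I/\delta$. Hence row and column operations over $S$ transform $M$ into the block diagonal matrix $A\oplus D$, where $D=E-CA^{-1}B$. Thus
\[
I_aS=\sum_{i+k=a}I_i(A)\,I_k(D).
\]
Let $\mathfrak a$ and $\mathfrak d$ be the $S$-submodules of $\Frac R$ generated by the entries of $A^{-1}$ and of $D$, respectively. Jacobi's formula for the minors of an inverse gives $I_{t-l}(A)=\delta I_l(A^{-1})\subseteq\delta\mathfrak a^l$ for $0\leq l\leq t$, with equality for $l=1$. In particular
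\[
\delta\mathfrak a\mathfrak d=I_{t-1}(A)I_1(D)\subseteq IS=\delta S,
\]
so $\mathfrak a\mathfrak d\subseteq S$. Moreover $I_aS\subseteq\delta\sum_{k-l=a-t}\mathfrak a^l\mathfrak d^k$. If $\sum_i(a_i-t)=0$, it follows that
\[
I_{a_1}\cdots I_{a_n}\subseteq\delta^n\sum_{k\geq0}(\mathfrak a\mathfrak d)^k\subseteq\delta^nS.
\]
Now apply Lemma \ref{LemSum}.
\end{proof}

\begin{theorem}\label{ThmClosure}
Assume Setup \ref{setup}. Then $\overline\R$ is the normalization of $\R(I)$, it is strongly $F$-regular, and $J_n=I^n$ for $n\gg0$.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmMulti}, $\overline\R$ is finitely generated and strongly $F$-regular, hence normal. Let $V$ be a valuation ring of $\Frac R$ containing $R$. Then $IV=\delta V$ for some $t$-minor $\delta$, so $R[I/\delta]\subseteq V$. Lemma \ref{LemChart} gives $J_n\subseteq I^nV$. By the valuative criterion, $J_n$ is integral over $I^n$. Thus $\overline\R$ is a finite birational extension of $\R(I)$, and it is the normalization.

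By Lemma \ref{LemChart}, for each $t$-minor $\delta$, every element of $\overline\R/\R(I)$ is killed by a power of $\delta T$. This finitely generated graded module therefore vanishes in large degrees.
\end{proof}

Recall that $I$ is \emph{normal} if all its powers are integrally closed. Here this means that $I^n=J_n$ for all $n$. Let $\cA\subseteq R$ be the $K$-algebra generated by the $t$-minors.

\begin{theorem}\label{ThmEquiv}
Assume Setup \ref{setup}. If $I$ is normal, then $\R(I)$ and $\cA$ are strongly $F$-regular. If $I$ is not normal, then neither ring is $F$-split, normal, or Cohen--Macaulay, and $\depth\cA=1$.
\end{theorem}

\begin{proof}
Identify $\cA$ with $\bigoplus_n[I^n]_{nt}T^n$. This is the degree zero part of $\R(I)$ when $T$ is given degree $-t$, so it is a direct summand. The first claim now follows from Theorem \ref{ThmClosure}.

Suppose $J_n\neq I^n$. By Lemma \ref{LemSum} there is $g\in J_n\smallsetminus I^n$ homogeneous of degree $nt$. Put $z=gT^n$, and let $A$ be either $\R(I)$ or $\cA$, graded by powers of $T$. Then $z\notin A$. By Theorem \ref{ThmClosure}, $z^q\in A$ and $A_+^Nz\subseteq A$ for large $q$ and $N$. Fix a nonzero homogeneous $y\in A_+^N$.

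If $A$ were $F$-split, it would have a $q^{-1}$-linear splitting $\phi$. Then $y\phi(z^q)=\phi((yz)^q)=yz$, so $z=\phi(z^q)\in A$, a contradiction.

The ideal $\mathfrak c=\{a\in A: az\in A\}$ is the annihilator of the nonzero class of $yz$ in $A/yA$. So it lies in an associated prime $\mathfrak p$ of $A/yA$, and $A_+\subseteq\mathfrak p$. If $A=\R(I)$, then $\mathfrak c$ also contains the ideal $I^n$ of $A_0$, so $\mathfrak p$ has height at least two. If $A=\cA$, then $\mathfrak p=\cA_+$, which gives $\depth\cA=1$. Also $\dim\cA\geq2$: the ideal $I$ is not principal, and two non-proportional forms of the same degree are algebraically independent. In both cases $A$ fails Serre's condition $(S_2)$, so it is neither normal nor Cohen--Macaulay.
\end{proof}

\section{Ordinary powers of determinantal ideals}

By Theorem \ref{ThmEquiv}, it remains to decide when $I$ is normal. We collect the common tools first, and then treat each kind of matrix.

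\subsection{Tests for normality}

\begin{lemma}\label{LemYes}
Assume Setup \ref{setup}. The ideal $I$ is normal if, for all $0\leq a<t<b\leq m$,
\begin{equation}\label{balance}
I_aI_b\subseteq\sum_{k=1}^{b-a-1}I_{a+k}I_{b-k}.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero product in Lemma \ref{LemSum} in which not all $a_i$ equal $t$ has factors $I_a$ and $I_b$ with $a<t<b$. Replacing $(a,b)$ by $(a+k,b-k)$ preserves $\sum a_i$ and lowers $\sum a_i^2$. Induction on the latter sum gives $J_n=I^n$.
\end{proof}

\begin{lemma}\label{LemNo}
Assume case {\rm(G)}, {\rm(S)}, or {\rm(P)} of Setup \ref{setup}, and suppose that $I_t(M)^2$ is integrally closed.
\begin{enumerate}
\item The ideal $I_t(M')^2$ is integrally closed for every smaller matrix $M'$ of the same kind. If $t\geq2$, so is $I_{t-1}(M'')^2$, where $M''$ has one row and column fewer than $M$, or two fewer in case {\rm(P)}.
\item Let $\varepsilon\colon\QQ[M]_{2t}\to\QQ$ be a linear map that sends all products of two $t$-minors into $\ZZ_{(p)}$. Then it sends all products of a $(t-1)$-minor and a $(t+1)$-minor into $\ZZ_{(p)}$.
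\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{LemSum}, the hypothesis says that $I_{t-j}I_{t+j}\subseteq I_t^2$ for $0\leq j\leq t$. These inclusions survive specialization. For (1), specialize $M$ to $M'$ bordered by zeros, or to $M''\oplus(1)$, or in case (P) to $M''\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The last two specializations send $I_j(M)$ onto $I_{j-1}(M'')$ for $j\geq1$.

For (2), the standard monomials form a basis over every field, hence a basis of $\ZZ[M]$. Let $L$ be the $\ZZ$-span of those of degree $2t$ with at most two factors. The proof of Lemma \ref{LemSum}, read over $\QQ$, shows that every product of two minors of total degree $2t$ lies in $\QQ L\cap\ZZ[M]=L$. Let $L'\subseteq L$ be spanned by the products of two $t$-minors. Since $L\otimes K\subseteq[J_2]_{2t}=[I^2]_{2t}$, the map $L'\otimes K\to L\otimes K$ is onto. Nakayama's lemma gives $L'_{(p)}=L_{(p)}$, and (2) follows.
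\end{proof}

\subsection{Multilinear forms}
Let $\Omega$ be a finite ordered set, and let $\xi_u,\eta_u,\zeta_u$ be variables for $u\in\Omega$. Write $\xi^A=\prod_{u\in A}\xi_u$, and similarly for $\eta$ and $\zeta$. A \emph{form of weight $(a,b,b')$} is a $K$-linear combination of the monomials $\xi^A\eta^C\zeta^D$ with $\Omega=A\sqcup C\sqcup D$ and $(|A|,|C|,|D|)=(a,b,b')$. When $b'=0$ we speak of weight $(a,b)$. Define operators $E^{(k)}$ by
\[
v(\xi,\eta+\lambda\xi,\zeta)=\sum_k\lambda^kE^{(k)}v,
\]
and put $E=E^{(1)}=\sum_u\xi_u\,\partial/\partial\eta_u$. The next lemma concerns kernels of inclusion matrices of subsets, whose ranks modulo $p$ are known \cite{Wi}. We give a direct proof.

\begin{lemma}\label{LemTwo}
Let $v$ be a form of weight $(a,b)$ with $a<b$ and $Ev=0$.
\begin{enumerate}
\item If $a\leq p-2$, then $v=0$.
\item If $a=p-1$, then all coefficients of $v$ are equal.
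\item If $a\leq2p-2$, $b-a\geq p$, and $E^{(p)}v=0$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\neq w$, the operator $\partial_{uw}=\partial_{\xi_u}\partial_{\eta_w}-\partial_{\eta_u}\partial_{\xi_w}$ commutes with every $E^{(k)}$. It sends $v$ to a form of weight $(a-1,b-1)$ on $\Omega\smallsetminus\{u,w\}$, or to zero if $a=0$. By induction on $a$, in each of the three cases $\partial_{uw}v=0$ for all $u,w$. This says that all coefficients of $v$ are equal, say to $\theta$, which proves (2). For $k\leq b$, all coefficients of $E^{(k)}v$ are then $\binom{a+k}{k}\theta$. For $a\leq2p-2$, the choice $k=1$ gives $\theta=0$ unless $a=p-1$. If $a=p-1$ in (3), use $k=p$ and $\binom{2p-1}{p}\equiv1\pmod p$.
\end{proof}

With an additional symmetry, the range in (1) nearly doubles. This accounts for the bound in the symmetric case.

\begin{lemma}\label{LemThree}
Let $p$ be odd, $a\leq2p-3$, and $b>a$. Let $v$ be a form of weight $(a,b,b)$ that is invariant under $\mathrm{SL}_2(\overline K)$, acting simultaneously on the pairs $(\eta_u,\zeta_u)$. If $E^{(k)}v=0$ for $1\leq k\leq\max\{1,b-a-1\}$, then $v=0$.
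\end{lemma}

\begin{proof}
Number the families $\xi,\eta,\zeta$ as $1,2,3$, and let $E_{ij}$ be the polarization operators. Thus $E_{12}=E$, $E_{23}=\sum_u\eta_u\,\partial/\partial\zeta_u$, and so on. The hypotheses give $E_{12}v=E_{13}v=E_{23}v=0$. Lemma \ref{LemTwo} applies to the coefficient of each $\zeta^D$ in $v$, and likewise to the coefficient of each $\eta^C$. So we may assume $a\geq p-1$.

\emph{Step 1: $b=a+1$.} We use induction on $a$. Suppose $a=p-1$. By Lemma \ref{LemTwo}(2), the coefficient of $\xi^A\eta^C\zeta^D$ does not change when an element of $A$ is exchanged with one of $C$ or of $D$. Since $A\neq\emptyset$, all coefficients are equal, say to $\theta$. The coefficients of $E_{23}v$ are then $(p+1)\theta=\theta$, so $v=0$.

Suppose $p\leq a\leq2p-3$. For a three-element subset $U\subseteq\Omega$, let $d_U$ be the determinant of the matrix with columns $(\xi_u,\eta_u,\zeta_u)$, $u\in U$. Let $\partial_U$ be the corresponding determinant of partial derivatives. It commutes with the action of $\mathrm{SL}_3$, so $\partial_Uv$ satisfies the hypotheses with $(a-1,b-1)$ in place of $(a,b)$. By induction $\partial_Uv=0$. Capelli's identity, which holds over $\ZZ$ (see \cite{CSS}), reads
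\[
\sum_{\sigma\in S_3}\sgn(\sigma)\,F_{\sigma(1)1}F_{\sigma(2)2}F_{\sigma(3)3}=\sum_Ud_U\partial_U,\qquad F_{ij}=E_{ij}+(3-i)\delta_{ij}.
\]
Apply both sides to $v$. Since $E_{ij}v=0$ for $i<j$, only the identity permutation contributes on the left. We get $(a+2)(b+1)b\,v=0$, that is, $(a+2)^2(a+1)v=0$. As $p<a+1<a+2<2p$, we conclude that $v=0$.

\emph{Step 2: $b\geq a+2$.} We use induction on $b$, with Step 1 as the base. Suppose $v\neq0$. By Lemma \ref{LemTwo}(3) we have $b-a\leq p$, so
\[
p+1\leq b\leq3p-3<p^2-1 .
\]
The operator $\partial_{\eta_u}\partial_{\zeta_w}-\partial_{\zeta_u}\partial_{\eta_w}$ commutes with $\mathrm{SL}_2$ and with every $E^{(k)}$. It sends $v$ to a form of weight $(a,b-1,b-1)$, which vanishes by induction. Hence the coefficient of $\xi^A\eta^C\zeta^D$ in $v$ depends only on $A$. Invariance under $\zeta\mapsto\zeta+\lambda\eta$ now forces $\binom{b+k}{k}\equiv0\pmod p$ for $1\leq k\leq b$. By Lucas' theorem, the cases $k=1$ and $k=p$ give $b\equiv-1\pmod{p^2}$. This contradicts the bounds on $b$.
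\end{proof}

Below, $\sgn(A,C,\dots)$ denotes the sign of the shuffle that lists the parts $A,C,\dots$ of an ordered set or sequence one after another. Commas between sequences denote concatenation.

\subsection{Ideals of minors of a generic matrix}

\begin{theorem}\label{ThmGen}
In case {\rm(G)} of Setup \ref{setup}, $\R(I)$ is strongly $F$-regular if and only if $p>\min\{t,r-t\}$.
\end{theorem}

\begin{proof}
If $p>\min\{t,r-t\}$, then $I^n=J_n$ for all $n$ \cite[Corollary 10.13]{BV}, and Theorem \ref{ThmEquiv} applies. Otherwise we show that $I^2$ is not integrally closed. By Lemma \ref{LemNo}(1), we may assume $t=p$ and $r=s=2p$. Let $\varepsilon$ send each monomial to its coefficient in $\det X$. On the product of a $k$-minor and a $(2p-k)$-minor, it takes the value $\pm k!\,(2p-k)!$ if the minors are complementary, and zero otherwise. The number $(p!)^2$ is divisible by $p^2$, while $(p-1)!\,(p+1)!$ is not. So $\varepsilon/p^2$ violates Lemma \ref{LemNo}(2).
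\end{proof}

\subsection{Ideals of minors of a symmetric matrix}
For sequences $A$ and $B$ of indices of the same length, with repetitions allowed, let $[A|B]$ be the determinant of $Y$ with rows $A$ and columns $B$. We use three classical facts.

First, let $A',B,C',D$ have lengths $a+k$, $a$, $b-k$, $b$. Then
\begin{equation}\label{Laplace}
\sum_{\substack{A'=A\sqcup S\\|S|=k}}\sgn(A,S)\,[A|B]\,[S,C'|D]=\sum_{\substack{D=S'\sqcup D'\\|S'|=k}}\sgn(S',D')\,[A'|B,S']\,[C'|D'].
\end{equation}
Indeed, by Laplace expansion both sides equal $\sum\sgn(A,S)\sgn(S',D')[A|B][S|S'][C'|D']$.

Second, the symmetry of $Y$ gives
\begin{equation}\label{exchange}
[\alpha_1,\dots,\alpha_k|\beta,B']=\sum_{u=1}^k[\alpha_1,\dots,\alpha_{u-1},\beta,\alpha_{u+1},\dots,\alpha_k|\alpha_u,B'].
\end{equation}
To see this, expand each determinant along its first column; the terms cancel in pairs.

Third, there is a \emph{duality}. Substitute $Y^{-1}$ for $Y$ in a $K$-linear relation among products of two minors, and multiply by $(\det Y)^2$. By Jacobi's formula, each minor is replaced by its complementary minor, up to sign. Hence \eqref{balance} holds for $(a,b)$ if and only if it holds for $(r-b,r-a)$. Likewise, $I_t^2$ is integrally closed if and only if $I_{r-t}^2$ is.

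\begin{proposition}\label{PropSymYes}
Assume case {\rm(S)} of Setup \ref{setup}, and let $a+2\leq b\leq r$. Then \eqref{balance} holds in each of the following cases: $a=0$; $p$ is odd and $a\leq2p-3$; $p=2$, $a=1$, and $r\leq7$.
\end{proposition}

\begin{proof}
For $a=0$ this is Laplace expansion. In the other cases, let $\ell\colon R\to K$ be a linear map that vanishes on the right side of \eqref{balance}. It suffices to show that $\ell$ vanishes on every product of an $a$-minor and a $b$-minor.

Fix a sequence $B$ of $a$ indices and a sequence $(i_u)_{u\in\Omega}$ of $a+2b$ indices. Inside a minor, a subset of $\Omega$ stands for the corresponding subsequence. Consider the form of weight $(a,b,b)$
\[
v=\sum_{\Omega=A\sqcup C\sqcup D}\sgn(A,C,D)\,\ell\big([A|B][C|D]\big)\,\xi^A\eta^C\zeta^D .
\]
For $U\subseteq\Omega$ of size $2b$ we have
\[
\sum_{\substack{U=C\sqcup D\\|C|=b}}\sgn(C,D)[C|D]\,\eta^C\zeta^D=(-1)^{\binom b2}\pf\big(y_{i_ui_w}(\eta_u\zeta_w-\zeta_u\eta_w)\big)_{u,w\in U}.
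\]
One checks the coefficient of $\eta^C\zeta^D$ by setting $(\eta_u,\zeta_u)=(1,0)$ on $C$ and $(0,1)$ on $D$. Hence $v$ is $\mathrm{SL}_2$-invariant. The coefficient of $\xi^{A'}\eta^{C'}\zeta^D$ in $E^{(k)}v$ is, up to sign, the value of $\ell$ on the left side of \eqref{Laplace}. The right side of \eqref{Laplace} lies in $I_{a+k}I_{b-k}$. So $E^{(k)}v=0$ for $1\leq k\leq b-a-1$. If $p$ is odd and $a\leq2p-3$, Lemma \ref{LemThree} gives $v=0$, as required.

Let $p=2$ and $a=1$. Regard $\ell([i|j][C|D])$ as a function of its $2b+2\geq8$ indices. By Lemma \ref{LemTwo}(2), applied to the coefficient of $\zeta^D$ in $v$, this function is unchanged when $i$ is exchanged with an entry of $C$. As $Y$ is symmetric, the same holds when $i$ is exchanged with an entry of $D$, or with $j$. So the function is symmetric in all its arguments. It vanishes when two entries of $C$ agree, hence whenever any two arguments agree. If $r\leq7$, two arguments always agree.
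\end{proof}

To prove sharpness we compute the projection onto the determinant.

\begin{lemma}\label{LemEps}
There are a linear map $\varepsilon\colon\QQ[Y]_r\to\QQ$ and nonzero numbers $e_0,\dots,e_r\in\QQ$ with the following properties.
\begin{enumerate}
\item Up to sign, the nonzero values of $\varepsilon$ on products of a $k$-minor and an $(r-k)$-minor are exactly the numbers
\[
\frac{i!\,j!}{(i+j+1)!}\,e_k,\qquad i,j\geq0,\quad i+j\leq\min\{k,r-k\}.
\]
\item $(k+2)\,e_k=(r-k+1)\,e_{k+1}$ for $0\leq k<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{GL}_r$ act by congruence. By complete reducibility there is an equivariant projection of $\QQ[Y]_r$ onto $\QQ\det Y$, which we write as $g\mapsto\varepsilon(g)\det Y$. Equivariance has three consequences. The map $\varepsilon$ is invariant under permutations of the indices. It vanishes on a monomial unless every index occurs exactly twice. Finally, for $\alpha\neq\beta$, it vanishes on the image of the derivation that replaces the index $\alpha$ by $\beta$, one occurrence at a time.

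Consider a product of a $k$-minor and an $(r-k)$-minor in which every index occurs twice. Sort the indices according to the two lists in which they occur. Up to sign, the product becomes
\[
[P,A_1,A_2\,|\,P,B_1,B_2]\cdot[Q,A_1,B_2\,|\,Q,B_1,A_2],
\]
where the six sequences partition $\{1,\dots,r\}$. Since both minors are square, $|A_1|=|B_1|=i$ and $|A_2|=|B_2|=j$ for some $i,j$. All pairs with $i+j\leq\min\{k,r-k\}$ occur. The value of $\varepsilon$ on the displayed product depends only on $k,i,j$. Call it $e_k(i,j)$, and put $e_k=e_k(0,0)$.

Let $i\geq1$, and apply \eqref{exchange} to the first minor with $\beta\in B_1$. The terms with $\alpha_u\in P$ have a repeated column and vanish. For $\alpha_u\in A_1$, we may reorder $A_1$ in both minors so that $\alpha_u$ and $\beta$ occupy corresponding positions; the term then has value $e_k(i-1,j+1)$. For $\alpha_u\in A_2$, transposing the indices $\alpha_u$ and $\beta$ turns the term into the original product with two columns of the second minor exchanged; so its value is $-e_k(i,j)$. Hence
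\[
(j+1)\,e_k(i,j)=i\,e_k(i-1,j+1).
\]
Next let $i+j<\min\{k,r-k\}$. Choose $\alpha\in P$ and $\beta\in Q$, and write the product as $[\alpha,A|\alpha,B][\beta,C|\beta,D]$. Applying the derivation to $[\alpha,A|\alpha,B][\alpha,C|\beta,D]$ gives
\[
e_k(i,j+1)+e_k(i+1,j)+e_k(i,j)=0 .
\]
The first relation says that $e_k(i,j)=i!\,j!\,g_{i+j}$ for some numbers $g_n$. The second then says that $(n+2)g_{n+1}=-g_n$. Therefore
\[
e_k(i,j)=(-1)^{i+j}\frac{i!\,j!}{(i+j+1)!}\,e_k .
\]

For (2), partition the indices as $P,\alpha,Q$ with $|P|=k$. Use \eqref{Laplace} with $|S|=1$, $A'=(P,\alpha)$, $B=P$, $C'=Q$, and $D=(\alpha,Q)$. Applying $\varepsilon$ gives
\[
e_k-k\,e_k(0,1)=e_{k+1}-(r-k-1)\,e_{k+1}(0,1),
\]
where terms with coefficient zero are omitted. Since $e_k(0,1)=-e_k/2$, this is (2). As $e_0=\varepsilon(\det Y)=1$, no $e_k$ vanishes, and (1) follows as well.
\end{proof}

\begin{theorem}\label{ThmSym}
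Assume case {\rm(S)} of Setup \ref{setup}, and put $\mu=\min\{t,r-t\}$. For $p$ odd, $\R(I)$ is strongly $F$-regular if and only if $\mu\leq2p-2$. For $p=2$, it is strongly $F$-regular if and only if either $\mu\leq1$, or $\mu=2$ and $r\leq7$.
\end{theorem}

\begin{proof}
Suppose the numerical condition holds, and let $0\leq a<t<b\leq r$. Then $a\leq\mu-1$ or $r-b\leq\mu-1$. So \eqref{balance} follows from Proposition \ref{PropSymYes} and duality. We conclude by Lemma \ref{LemYes} and Theorem \ref{ThmEquiv}.

If the condition fails, we show that $I^2$ is not integrally closed. First let $\mu\geq2p-1$, with $p$ arbitrary. By Lemma \ref{LemNo}(1), we may assume $t=2p-1$ and $r=2t$. Scale the map of Lemma \ref{LemEps} so that $e_t=2p$. Then $e_{t-1}=2p+1$ by part (2) of that lemma. For $i+j\leq t$, the number
\[
\frac{i!\,j!}{(i+j+1)!}=\int_0^1x^i(1-x)^j\,dx
\]
is an integer combination of $1,\frac12,\dots,\frac1{2p}$. Since $2p/n\in\ZZ_{(p)}$ for $1\leq n\leq2p$, the map $\varepsilon$ sends all products of two $t$-minors into $\ZZ_{(p)}$. But for $k=t-1$ and $(i,j)=(p-1,0)$ it takes the value $\pm(2p+1)/p$. This violates Lemma \ref{LemNo}(2).

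It remains to treat $p=2$, $\mu=2$, and $r\geq8$. By duality and Lemma \ref{LemNo}(1), we may assume $t=2$ and $r=8$. Write monomials as $y_{i_1j_1}\cdots y_{i_4j_4}$ with $i_u\leq j_u$. Let $\varepsilon$ send such a monomial to the sign of $(i_1,j_1,\dots,i_4,j_4)$ if this is a permutation of $1,\dots,8$, and to zero otherwise. Let $\Sigma$ be the matrix with $\Sigma_{ij}=1$ for $i\leq j$ and $\Sigma_{ij}=-1$ for $i>j$. If $A,B,C,D$ partition $\{1,\dots,8\}$, then expanding the minors gives
\[
\varepsilon\big([A|B][C|D]\big)=\pm\per(\Sigma_{A,B})\per(\Sigma_{C,D}),
\]
where $\per$ is the permanent. Otherwise the value is zero. A $2\times2$ matrix with entries $\pm1$ has even permanent, so $\varepsilon$ sends products of two $2$-minors into $4\ZZ$. However, $\varepsilon([1|2][3,4,5|6,7,8])=\pm6$. So $\varepsilon/4$ violates Lemma \ref{LemNo}(2).
\end{proof}

\subsection{Ideals of Pfaffians of a skew-symmetric matrix}
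Write $\pf(U)$ for the Pfaffian of $Z$ on a sequence $U$ of indices; it is alternating in $U$. For sequences $\sigma$ and $\tau$ of odd length there is the classical identity (see \cite{Kn})
\begin{equation}\label{PfId}
\sum_i(-1)^i\pf(\sigma\smallsetminus\sigma_i)\pf(\sigma_i,\tau)=-\sum_j(-1)^j\pf(\tau_j,\sigma)\pf(\tau\smallsetminus\tau_j).
\end{equation}
It follows by expanding $\pf(\sigma_i,\tau)$ and $\pf(\tau_j,\sigma)$ along their first index.

\begin{theorem}\label{ThmPf}
In case {\rm(P)} of Setup \ref{setup}, $\R(I)$ is strongly $F$-regular if and only if $p\geq\min\{2t,r-2t\}$.
\end{theorem}

\begin{proof}
Suppose $p\geq\min\{2t,r-2t\}$, and let $0\leq a<t<b\leq m$. By Lemma \ref{LemYes} and Theorem \ref{ThmEquiv}, it suffices to prove that $I_aI_b\subseteq I_{a+1}I_{b-1}$. Let $\ell\colon R\to K$ be a linear map vanishing on $I_{a+1}I_{b-1}$. Take sets of indices $U$ and $U'$ of sizes $2a$ and $2b$. Put $O=U\cap U'$, $\Omega=(U\cup U')\smallsetminus O$, and $k=|U\smallsetminus U'|$. Then
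\[
k\leq\min\{2a,r-2b\}\leq\min\{2t,r-2t\}-2\leq p-2 .
\]
Consider the form of weight $(k,k+2b-2a)$
\[
v=\sum_{\substack{\Omega=A\sqcup C\\|A|=k}}\sgn(A,C)\,\ell\big(\pf(O,A)\pf(C,O)\big)\,\xi^A\eta^C .
\]
Given $\Omega=A'\sqcup C'$ with $|A'|=k+1$, use \eqref{PfId} with $\sigma=(O,A')$ and $\tau=(C',O)$. The terms on the left with $\sigma_i\in O$ vanish. So the value of $\ell$ on the left side is, up to sign, the coefficient of $\xi^{A'}\eta^{C'}$ in $Ev$. The right side lies in $I_{a+1}I_{b-1}$, hence $Ev=0$. Lemma \ref{LemTwo}(1) gives $v=0$. In particular $\ell(\pf(U)\pf(U'))=0$, as required.

Now suppose $p<\min\{2t,r-2t\}$. We show that $I^2$ is not integrally closed. If $p$ is odd, Lemma \ref{LemNo}(1) reduces us to $2t=p+1$ and $r=2p+2$. Let $\varepsilon$ send each monomial to its coefficient in $\pf(Z)$. On the product of a $2k$-Pfaffian and an $(r-2k)$-Pfaffian, it takes the value $\pm(2k-1)!!\,(r-2k-1)!!$ if the index sets are complementary, and zero otherwise. The number $(p!!)^2$ is divisible by $p^2$, while $(p-2)!!\,(p+2)!!$ is not. So $\varepsilon/p^2$ violates Lemma \ref{LemNo}(2).

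If $p=2$, Lemma \ref{LemNo}(1) reduces us to $t=2$ and $r=7$. Let $\ell\colon R_4\to K$ be the sum of the coefficients of
\[
z_{12}z_{56}z_{37}z_{47},\qquad z_{14}z_{36}z_{27}z_{57},\qquad z_{23}z_{45}z_{17}z_{67}.
\]
A product of two $4$-Pfaffians that involves one of these monomials has the form $\pf(S,7)\pf(S',7)$, where $S|S'$ is a partition of $\{1,\dots,6\}$ into triples. The first monomial occurs exactly for $123|456$ and $124|356$. The second occurs exactly for $124|356$ and $145|236$, and the third exactly for $145|236$ and $123|456$. Each product thus involves none or two of them, so $\ell$ vanishes on $[I^2]_4$. But $z_{17}\pf(2,3,4,5,6,7)\in J_2$ involves only the third monomial. Hence $J_2\neq I^2$.
\end{proof}

\subsection{Ideals of minors of a Hankel matrix}

\begin{theorem}\label{ThmHank}
In case {\rm(H)} of Setup \ref{setup}, $\R(I)$ is strongly $F$-regular for every $p$.
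\end{theorem}

\begin{proof}
Conca proved that $I^n=J_n$ for all $n$, in every characteristic \cite[Theorem 3.16]{Co}. Apply Theorem \ref{ThmEquiv}.
\end{proof}

Every obstruction found in this section occurs in the second power. This gives one more equivalent condition.

\begin{corollary}
Assuming Setup \ref{setup}, $\R(I)$ is strongly $F$-regular if and only if $I^2$ is integrally closed.
\end{corollary}

\end{document}
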